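\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}

\title[The flux of outlying spheres]{The flux of large outlying constant mean curvature spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
S.~Brendle and M.~Eichmair showed that an asymptotically Schwarzschild three-manifold may contain arbitrarily large outlying stable constant mean curvature spheres, and that, for the metrics they consider, such spheres at a distance comparable to their radius force the scalar curvature to be negative somewhere. We give short proofs of both results. They rest on the second order expansion of a single flux integral. The obstruction is read off from this expansion without a Lyapunov-Schmidt reduction. Our examples are conformally flat and realize every ratio of distance to radius.
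\end{abstract}
\maketitle

\section{Introduction}

In this paper, we give a short account of the way scalar curvature governs large stable constant mean curvature spheres that do not enclose the center of an initial data set.

G.~Huisken and S.-T.~Yau \cite{Huisken-Yau} foliated the end of an asymptotically Schwarzschild manifold of positive mass by stable constant mean curvature spheres. By their work and that of J.~Qing and G.~Tian \cite{Qing-Tian}, no other such sphere encloses a large enough compact set. Whether there can be large spheres that leave the center outside was decided by S.~Brendle and M.~Eichmair \cite{Brendle-Eichmair}. Their analysis, extended by O.~Chodosh and M.~Eichmair in \cite{Chodosh-Eichmair1}, is one of the ingredients of the global uniqueness theorem in \cite{Chodosh-Eichmair2}.

We work in the setting of \cite{Brendle-Eichmair}. Thus $\delta$ is the Euclidean metric and $g$ is a Riemannian metric on $\R^3$ with
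\begin{equation}
\label{metric}
g = (1+|x|^{-1})^4 \, \delta + T + o(|x|^{-2}) \quad \text{as } |x| \to \infty.
\end{equation}
Here $T$ is a symmetric tensor whose components are $C^2$ on $\R^3 \setminus \{0\}$ and homogeneous of degree $-2$. The first and second derivatives of the error term are $o(|x|^{-3})$ and $o(|x|^{-4})$, respectively. Since the Schwarzschild metric is scalar flat, the scalar curvature of $g$ satisfies
\begin{equation}
\label{scalar}
R = R_T + o(|x|^{-4}), \qquad R_T := \sum_{i,j=1}^3 (D_i D_j T_{ij} - D_i D_i T_{jj}).
\end{equation}
The function $R_T$ is continuous and homogeneous of degree $-4$.

Let $\Sigma$ be a closed embedded surface with outward unit normal $\nu$, area measure $\mu$, second fundamental form $A$, and constant mean curvature $H_\Sigma$. It is called stable if
\[Q(\varphi) := \int_\Sigma \big( |\nabla \varphi|^2 - (|A|^2 + \Ric(\nu,\nu)) \, \varphi^2 \big) \, d\mu \geq 0 \quad \text{whenever} \quad \int_\Sigma \varphi \, d\mu = 0.\]
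We write $\rho_\Sigma$ for the Euclidean distance from the origin to $\Sigma$. The surface is called outlying if the region it encloses misses $B_{\rho_\Sigma}(0)$ and all centered coordinate spheres of radius at least $\rho_\Sigma$ have positive mean curvature. The last condition is automatic when $\rho_\Sigma$ is large.

The following two theorems are the main results of \cite{Brendle-Eichmair}.

\begin{theorem}
\label{thm1}
For every $a \in (0,\infty)$, some metric of the form (\ref{metric}) admits outlying stable constant mean curvature spheres $\Sigma^{(n)}$ with $\rho_{\Sigma^{(n)}} \to \infty$, $H_{\Sigma^{(n)}} \to 0$, and $H_{\Sigma^{(n)}} \, \rho_{\Sigma^{(n)}} \to 2a$.
\end{theorem}

\begin{theorem}
\label{thm2}
Suppose that a metric of the form (\ref{metric}) admits outlying closed stable constant mean curvature surfaces $\Sigma^{(n)}$ with $\rho_{\Sigma^{(n)}} \to \infty$ and $H_{\Sigma^{(n)}} \, \rho_{\Sigma^{(n)}} \to 2a$ for some $a \in (0,\infty)$. Then $\liminf_{|x| \to \infty} |x|^4 \, R(x) < 0$.
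\end{theorem}

The proof of Theorem \ref{thm2} in \cite{Brendle-Eichmair} identifies the surfaces with members of a family obtained by Lyapunov-Schmidt reduction. The reduced area is expanded by means of the second variation formula, and a separate bound on its second derivatives is needed to differentiate the expansion. The sign of the radial derivative then comes from a differential inequality along rays and from an inequality between logarithms. Chodosh and Eichmair \cite{Chodosh-Eichmair1} treat more general perturbations. They keep the reduction and replace the differential inequality by a series of integrations by parts and an estimate in spherical coordinates.

We argue directly on the given surface. Rescale so that it has mean curvature $2$ and the metric is a perturbation $g_\varepsilon$ of $\delta$ of size $\varepsilon$. The surface is then close to a unit sphere $\partial B_1(\xi)$ with $|\xi|>1$, and its flux $\int_\Sigma (H-2) \, g_\varepsilon(e,\nu) \, d\mu$ is zero for each $e \in \R^3$. At order $\varepsilon$, this carries no information. We show that the coefficient of $\varepsilon^2$ in the flux is $D_e F(\xi)$, where $F(\xi) = F_0(|\xi|) + G(\xi)$ and
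\begin{align}
\label{F0}
F_0(t) &= -16\pi \sum_{l \geq 2} \frac{l \, (l-1)}{(l+2)(2l+1)(2l+3)} \, t^{-2l-2}, \\
\label{G}
G(\xi) &= -\frac{1}{4} \int_{B_1(\xi)} (1-|x-\xi|^2) \, R_T.
\end{align}
Up to a factor $2\pi$, $F$ is the function found in \cite{Brendle-Eichmair}. In this form, $F_0' > 0$ holds term by term, and a change of scale gives
\begin{equation}
\label{radial}
D_\xi F(\xi) = |\xi| \, F_0'(|\xi|) + \frac{1}{4} \int_{B_1(\xi)} (1+|x-\xi|^2) \, R_T.
\end{equation}
Theorem \ref{thm2} is immediate from this identity. Only two derivatives of the metric are used. For Theorem \ref{thm1}, we prescribe $R_T \leq 0$ so that the two terms in (\ref{radial}) cancel at a given point $\xi$. If $R_T$ is concentrated near the cone of rays tangent to $B_1(\xi)$, this point is a nondegenerate minimum of $F$. The argument is the same for all $|\xi|>1$, whereas the construction written out in \cite{Brendle-Eichmair} starts from a center with $|\xi| \geq 2$.

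Several ingredients come from earlier work. Flux integrals are the centering device in \cite{Huisken-Yau, Qing-Tian}, and M.~Eichmair and T.~Koerber \cite{Eichmair-Koerber} use them in a similar way for spheres that enclose the center. A cancellation at first order also underlies S.~Ma's construction \cite{Ma} of outlying spheres of revolution. The first order shape (\ref{u}) of the surface and the idea of concentrating the perturbation near the tangent cone are from \cite{Brendle-Eichmair}. The formula (\ref{gradient}) for the radial derivative of $G$ is due to Chodosh and Eichmair \cite{Chodosh-Eichmair1}, who also use conformally flat examples. The weight in (\ref{G}) is, up to a factor, the potential of the Euclidean ball in the work of P.~Miao and L.-F.~Tam \cite{Miao-Tam}. Apart from standard elliptic theory and compactness, the one result we quote is the classification of complete stable surfaces in Euclidean space, which is also used in \cite{Brendle-Eichmair}.

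\section{The flux of a nearly round sphere}

Let $w(x) = |x|^{-1}$. For $\varepsilon>0$, let $g_\varepsilon$ be the metric with components $g_{ij}(x/\varepsilon)$. By (\ref{metric}),
\begin{equation}
\label{rescaled}
g_\varepsilon = (1+\varepsilon w)^4 \, \delta + \varepsilon^2 \, T + o(\varepsilon^2)
\end{equation}
in $C^2$, uniformly outside every neighborhood of the origin. A surface $\Sigma$ has mean curvature $2\varepsilon$ for $g$ if and only if $\varepsilon \Sigma$ has mean curvature $2$ for $g_\varepsilon$. Stability is unaffected by this rescaling.

Given $\xi$ with $|\xi|>1$, we write $B = B_1(\xi)$, $S = \partial B$, $y = x-\xi$, and $\partial_r = \langle y,D \rangle$. We regard functions on $S$, and on radial graphs over $S$, as functions of $y \in S^2$. Integrals are Euclidean unless $d\mu$ is displayed, and $\Delta$ is the Laplacian of $S^2$. Fix $\alpha \in (0,1)$ and let $\|\cdot\|$ be the norm of $C^{2,\alpha}(S^2)$. Since the kernel and the cokernel of $\Delta+2$ consist of the linear functions, the map
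\[\Lambda(v,b) = \Big( (\Delta+2) v + \langle b,y \rangle, \ \int_{S^2} v \, y \Big)\]
is an isomorphism from $C^{2,\alpha}(S^2) \times \R^3$ to $C^{0,\alpha}(S^2) \times \R^3$.

We consider radial graphs $\Sigma = \{\xi + (1+v(y)) \, y : y \in S^2\}$ for which there is $b \in \R^3$ with
\begin{equation}
\label{equations}
H - 2 = \langle b,y \rangle \qquad \text{and} \qquad \int_{S^2} (1+v)^4 \, y = 0.
\end{equation}
Here $H$ is computed with respect to $g_\varepsilon$. The second condition says that $\xi$ is the Euclidean barycenter of the region $\Omega$ enclosed by $\Sigma$.

\begin{proposition}
\label{flux}
Let $\xi$ range over a compact subset of $\{|\xi|>1\}$, and suppose that (\ref{equations}) holds with $\varepsilon$ and $\|v\|$ sufficiently small. Then $\|v\| = O(\varepsilon)$, $\vol_{g_\varepsilon}(\Omega) = 4\pi/3 + O(\varepsilon^2)$, and
\[\int_\Sigma (H-2) \, g_\varepsilon(e,\nu) \, d\mu = \varepsilon^2 \, D_e F(\xi) + o(\varepsilon^2)\]
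for every $e \in \R^3$. These estimates are uniform in $\xi$.
\end{proposition}

\textbf{Proof.}
We first determine $v$ to leading order. The Euclidean mean curvature of $\Sigma$ is $\bar{H} = 2 - (\Delta+2) v + O(\|v\|^2)$. Its mean curvature for the metric $(1+\varepsilon w)^4 \, \delta$ is $(1+\varepsilon w)^{-2} \, (\bar{H} + 4 \, D_{\bar\nu} \log (1+\varepsilon w))$, where $\bar\nu$ is the Euclidean normal. The remaining terms in (\ref{rescaled}) change this by $O(\varepsilon^2)$ in $C^{0,\alpha}$. Hence (\ref{equations}) gives
\begin{equation}
\label{linearized}
\Lambda(v,b) = \big( 4\varepsilon \, (\partial_r w - w), \, 0 \big) + O(\varepsilon^2 + \|v\|^2).
\end{equation}
It follows that $\|v\| \leq C \, (\varepsilon + \|v\|^2)$, so $\|v\| = O(\varepsilon)$.

Write $w(\xi+y) = \sum_{l \geq 0} w_l(y)$, where $w_l$ is a homogeneous harmonic polynomial of degree $l$. The series converges, with all derivatives in $y$ and $\xi$, near $\bar{B}$. On $S^2$, we have $w_l = |\xi|^{-l-1} \, P_l(-\langle y,\xi \rangle/|\xi|)$ with $P_l$ the Legendre polynomial. In particular,
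\begin{equation}
\label{norms}
\int_S w_l^2 = \frac{4\pi}{2l+1} \, |\xi|^{-2l-2}.
\end{equation}
Note that $\partial_r w_l - w_l = (l-1) \, w_l$ and $(\Delta+2) w_l = -(l-1)(l+2) \, w_l$. Thus (\ref{linearized}) implies
\begin{equation}
\label{u}
v = \varepsilon u + O(\varepsilon^2), \qquad u := -4 \sum_{l \neq 1} \frac{w_l}{l+2}.
\end{equation}
Since $\int_S u = -8\pi \, w_0 = -6 \int_B w$, we obtain
\[\vol_{g_\varepsilon}(\Omega) = \frac{4\pi}{3} + \varepsilon \int_S u + 6\varepsilon \int_B w + O(\varepsilon^2) = \frac{4\pi}{3} + O(\varepsilon^2).\]

We now turn to the flux. By the first variation formula, it is the derivative at $s=0$ of $\operatorname{area}_{g_\varepsilon}(\Sigma+se) - 2 \vol_{g_\varepsilon}(\Omega+se)$. The area element of $g_\varepsilon$ on a plane $\Pi$ and its volume element have Euclidean densities
\begin{gather*}
1 + 4\varepsilon w + \varepsilon^2 \, (6w^2 + \tfrac{1}{2} \tr_\Pi T) + o(\varepsilon^2), \\
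1 + 6\varepsilon w + \varepsilon^2 \, (15 w^2 + \tfrac{1}{2} \tr T) + o(\varepsilon^2).
\end{gather*}
These expansions may be differentiated in $x$, and translations do not change tangent planes. Put $\dot{w} = D_e w$. In the terms of order $\varepsilon^2$, we may replace $\Sigma$ and $\Omega$ by $S$ and $B$. The flux is therefore
\begin{equation}
\label{three.terms}
\begin{split}
&\varepsilon \, \Big( 4 \int_\Sigma \dot{w} - 12 \int_\Omega \dot{w} \Big) + \varepsilon^2 \, \Big( 12 \int_S w \dot{w} - 60 \int_B w \dot{w} \Big) \\
&\qquad + \varepsilon^2 \, D_e \Big( \frac{1}{2} \int_S \tr_S T - \int_B \tr T \Big) + o(\varepsilon^2),
\end{split}
\end{equation}
where the last derivative is with respect to $\xi$.

Since $\dot{w}$ is harmonic, $4 \int_S \dot{w} = 12 \int_B \dot{w}$. The Euclidean area element of $\Sigma$ is $1+2v+O(\varepsilon^2)$ times that of $S$. Hence the first bracket in (\ref{three.terms}) equals
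\[\int_S v \, (8 \dot{w} + 4 \, \partial_r \dot{w} - 12 \dot{w}) + O(\varepsilon^2) = 4\varepsilon \int_S u \, (\partial_r \dot{w} - \dot{w}) + O(\varepsilon^2).\]
The part of degree $l$ of $\dot{w}$ is the derivative $\dot{w}_l$ of $w_l$ with respect to $\xi$ in the direction $e$, and $\int_B w_l \dot{w}_l = (2l+3)^{-1} \int_S w_l \dot{w}_l$. By orthogonality, the coefficient of $\varepsilon^2$ in the first line of (\ref{three.terms}) is
\[\sum_{l \geq 0} \Big( -\frac{16 \, (l-1)}{l+2} + 12 - \frac{60}{2l+3} \Big) \int_S w_l \dot{w}_l = -\sum_{l \geq 2} \frac{4l \, (l-1)}{(l+2)(2l+3)} \, D_e \int_S w_l^2.\]
In view of (\ref{norms}), this is the derivative of $F_0(|\xi|)$ in the direction $e$.

It remains to identify the last bracket in (\ref{three.terms}) with $G$. Let $W = \operatorname{div} T - D \tr T$, so that $R_T = \operatorname{div} W$. Two integrations by parts give
\[\frac{1}{2} \int_B (1-|y|^2) \, R_T = \int_B \langle y,W \rangle = \int_S (T(y,y) - \tr T) + 2 \int_B \tr T.\]
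The left-hand side is $-2G$, and $T(y,y) - \tr T = -\tr_S T$ on $S$. This completes the proof. \\

\section{The radial derivative of $F$}

\begin{proposition}
\label{derivative}
The function $F$ is continuously differentiable on $\{|\xi|>1\}$ and satisfies (\ref{radial}). Moreover,
\begin{equation}
\label{gradient}
D_e G(\xi) = -\frac{1}{2} \int_B \langle e,y \rangle \, R_T.
\end{equation}
\end{proposition}

\textbf{Proof.}
The weight in (\ref{G}) vanishes on $S$, so differentiation under the integral gives (\ref{gradient}). Since $R_T$ is homogeneous of degree $-4$,
\[\int_{B_s(s\xi)} (s^2 - |x-s\xi|^2) \, R_T = s \int_B (1-|y|^2) \, R_T.\]
Differentiating at $s=1$, we find $\int_B (2 + 2 \langle \xi,y \rangle) \, R_T = \int_B (1-|y|^2) \, R_T$. Together with (\ref{gradient}), this yields $D_\xi G(\xi) = \frac{1}{4} \int_B (1+|y|^2) \, R_T$, which is (\ref{radial}). \\

\section{Proof of Theorem \ref{thm2}}

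We use the following theorem, due to J.~L.~Barbosa and M.~do Carmo \cite{Barbosa-doCarmo} in the compact case and to B.~Palmer \cite{Palmer}, A.~Da Silveira \cite{daSilveira}, and F.~L\'opez and A.~Ros \cite{Lopez-Ros} in the noncompact case. \emph{A complete, connected, two-sided immersed surface of constant mean curvature in Euclidean $\R^3$, on which $Q(\varphi) \geq 0$ for all compactly supported $\varphi$ of mean zero, is a plane or a round sphere.} The next lemma follows from it by the usual blow-up argument; compare Proposition 2.2 in \cite{Eichmair-Metzger}.

\begin{lemma}
\label{compactness}
Let $\Sigma^{(n)}$ be as in Theorem \ref{thm2}, and let $\varepsilon_n = H_{\Sigma^{(n)}}/2$. A subsequence of the surfaces $\Sigma_n = \varepsilon_n \Sigma^{(n)}$ converges in $C^{2,\alpha}$, as graphs, to a sphere $\partial B_1(\xi)$ with $|\xi| = 1+a$.
\end{lemma}

\textbf{Proof.}
By assumption, $\varepsilon_n \to 0$, $\varepsilon_n > 0$ for large $n$, and the distance from the origin to $\Sigma_n$ tends to $a$. The surface $\Sigma_n$ has mean curvature $2$ for $g_{\varepsilon_n}$, and $g_{\varepsilon_n} \to \delta$ in $C^2$ uniformly on $\{|x| \geq a/2\}$. Hence $|A|^2 + \Ric(\nu,\nu) \geq 2-o(1)$, so $Q$ is negative on nonzero locally constant functions. By stability, $\Sigma_n$ is connected.

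Let $\kappa_n \geq \sqrt{2}$ be the maximum of $|A|$ on $\Sigma_n$, attained at $p_n$. In the correspondingly rescaled metrics, the surfaces $\kappa_n (\Sigma_n - p_n)$ have mean curvature $2/\kappa_n$ and satisfy $|A| \leq 1$, with equality at the origin. They are locally graphs over discs of a fixed size with bounded $C^2$ norm. Schauder estimates bound these graphs in $C^{2,\beta}$ for each $\beta<1$. Thus a subsequence converges locally in $C^{2,\alpha}$, as pointed immersions (cf. \cite{Cooper}), to a complete, connected, two-sided surface of constant mean curvature in Euclidean space. The limit is stable. Indeed, a compactly supported test function of mean zero can be transplanted to the approximating surfaces, where its mean is corrected by $o(1)$ times a fixed bump function.

Since $|A|=1$ at the base point, the limit is a round sphere of radius $\sqrt{2}$. Comparing mean curvatures gives $\kappa_n \to \sqrt{2}$. As $\Sigma_n$ is connected, the whole of $\Sigma_n - p_n$ converges as a graph to a unit sphere. In particular, the points $p_n$ are bounded, and a subsequence of $\Sigma_n$ converges to a sphere $\partial B_1(\xi)$ at distance $a$ from the origin. The surfaces are outlying, so $|\xi| = 1+a$. \\

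Let $\xi_n$ be the barycenter of the region enclosed by $\Sigma_n$. Then $\xi_n \to \xi$, and $\Sigma_n$ is the radial graph over $\partial B_1(\xi_n)$ of a function $v_n$ with $\|v_n\| \to 0$. The equations (\ref{equations}) hold with $b=0$. Proposition \ref{flux} gives $0 = \varepsilon_n^2 \, DF(\xi_n) + o(\varepsilon_n^2)$, so $DF(\xi) = 0$. By (\ref{radial}),
\[\int_{B_1(\xi)} (1+|x-\xi|^2) \, R_T = -4 \, |\xi| \, F_0'(|\xi|) < 0.\]
Hence $R_T(x_0)<0$ at some point $x_0$. By (\ref{scalar}), $|x|^4 R(x)$ tends to $|x_0|^4 R_T(x_0) < 0$ along the ray through $x_0$. This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}

Let $t = 1+a$, $\xi_0 = (0,0,t)$, and $z = x_3/|x|$.

\begin{lemma}
\label{minimum}
There is a smooth function $\chi$ on $[-1,1]$ such that, for $T = |x|^{-2} \, \chi(z) \, \delta$, we have $DF(\xi_0) = 0$ and $D^2 F(\xi_0) > 0$.
\end{lemma}

\textbf{Proof.}
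Let $B = B_1(\xi_0)$ and $S = \partial B$. On $S$, the function $z$ ranges over $[z_0,1]$, where $z_0 = \sqrt{1-t^{-2}}$. Its minimum is attained exactly on the circle where rays from the origin touch $S$, that is, where $\langle x,y \rangle = 1 + t y_3$ vanishes.

Let $f \geq 0$ be a nonzero smooth function with compact support in $(z_0,1)$. Solve the linear equation $((1-z^2) \chi')' + 2\chi = f/2$ on $(-1,1)$ with $\chi = 0$ near $1$, and cut off the solution in $(-1,0)$ so that it vanishes near $-1$. In the half-space $\{x_3>0\}$, which contains $\bar{B}$, we then have
\[R_T = -2 \sum_{i=1}^3 D_i D_i \big( |x|^{-2} \chi(z) \big) = -q, \qquad q := |x|^{-4} f(z) \geq 0.\]
We multiply $f$ by a positive constant to arrange that $\frac{1}{4} \int_B (1+|y|^2) \, q = t F_0'(t)$. By (\ref{radial}) and axial symmetry, $DF(\xi_0) = 0$.

Let $\theta$ be the maximum of $|\langle x,y \rangle|$ on $S \cap \operatorname{supp} q$. We can make $\theta$ as small as we like by taking the support of $f$ close to $z_0$. Since $\operatorname{div}(q \, x) = -q$,
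\begin{equation}
\label{concentration}
2t F_0'(t) \leq \int_B q = -\int_S \langle x,y \rangle \, q \leq \theta \int_S q.
\end{equation}
Differentiating (\ref{gradient}) gives, for a unit vector $e$,
\[2 \, D^2 G(\xi_0)(e,e) = \int_S \langle e,y \rangle^2 \, q - \int_B q.\]
By axial symmetry, we may replace $\langle e,y \rangle^2$ in this integral by $e_3^2 \, y_3^2 + \frac{1}{2} (1-e_3^2)(1-y_3^2)$. On $S \cap \operatorname{supp} q$, we have $|y_3 + 1/t| \leq \theta$. Using (\ref{concentration}), we conclude that
\[2 \, D^2 G(\xi_0)(e,e) \geq \Big( \min \Big\{ \frac{1}{t^2}, \frac{t^2-1}{2t^2} \Big\} - O(\theta) \Big) \int_S q \geq \frac{c}{\theta}\]
for small $\theta$, where $c>0$ depends only on $t$. The Hessian of $F_0(|\xi|)$ does not depend on $f$. Thus $D^2 F(\xi_0) > 0$ if $\theta$ is small enough. \\

With this $T$, let $g$ be a smooth metric on $\R^3$, conformal to $\delta$, which equals $(1+w)^4 \, \delta + T$ outside a large ball. Near $\bar{B}_1(\xi_0)$ and for small $\varepsilon$, we have $g_\varepsilon = (1+\varepsilon w)^4 \, \delta + \varepsilon^2 T$. This expression is smooth in $(\varepsilon,x)$, also across $\varepsilon=0$.

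For $\varepsilon=0$, the equations (\ref{equations}) are solved by $(v,b) = (0,0)$. Up to constant factors in the two components, their linearization there is $\Lambda$. The implicit function theorem provides solutions $(v,b)$ that depend smoothly on $(\varepsilon,\xi)$ near $(0,\xi_0)$ and vanish for $\varepsilon=0$. Denote the corresponding surfaces by $\Sigma_{(\varepsilon,\xi)}$. Their flux is
\[\int_{\Sigma_{(\varepsilon,\xi)}} \langle b,y \rangle \, g_\varepsilon(e,\nu) \, d\mu = \frac{4\pi}{3} \, \langle b,e \rangle + O(\varepsilon \, |b| \, |e|).\]
Proposition \ref{flux} and Taylor's theorem therefore show that
\begin{equation}
\label{b}
b = \frac{3}{4\pi} \, \varepsilon^2 \, Z(\varepsilon,\xi), \qquad \text{where $Z$ is smooth and } Z(0,\xi) = DF(\xi).
\end{equation}
By Lemma \ref{minimum}, there is a smooth curve $\xi(\varepsilon)$ with $\xi(0) = \xi_0$ and $Z(\varepsilon,\xi(\varepsilon)) = 0$. The sphere $\Sigma_\varepsilon = \Sigma_{(\varepsilon,\xi(\varepsilon))}$ has constant mean curvature $2$ for $g_\varepsilon$.

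We claim that $\Sigma_\varepsilon$ is stable for small $\varepsilon>0$. Let $L = -\Delta_{\Sigma_\varepsilon} - |A|^2 - \Ric(\nu,\nu)$. For $e \in \R^3$, let $\varphi_e$ be the normal speed at $s=0$ of the family $\Sigma_{(\varepsilon,\xi(\varepsilon)+se)}$. Then
\begin{gather*}
\varphi_e = \langle e,y \rangle + O(\varepsilon |e|), \qquad \int_{\Sigma_\varepsilon} \varphi_e \, d\mu = O(\varepsilon^2 |e|), \\
L \varphi_e = \langle D_e b,y \rangle = \frac{3}{4\pi} \, \varepsilon^2 \, D^2 F(\xi_0)(e,y) + O(\varepsilon^3 |e|).
\end{gather*}
The first estimate holds because $v$ vanishes for $\varepsilon=0$. The second holds because the enclosed volume is smooth in $(\varepsilon,\xi)$ and equals $4\pi/3 + O(\varepsilon^2)$ by Proposition \ref{flux}. The third follows from (\ref{b}) upon differentiating (\ref{equations}); tangential motion does not contribute, as $H$ is constant on $\Sigma_\varepsilon$. In particular, $Q(\varphi_e) \geq c \, \varepsilon^2 |e|^2$ for some $c>0$.

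Now let $\varphi$ have mean zero on $\Sigma_\varepsilon$. We can write $\varphi = \varphi_e + \psi$ with $\int_{S^2} \psi \, y = 0$, and then $\int_{\Sigma_\varepsilon} \psi \, d\mu = O(\varepsilon^2 |e|)$. The coefficients of $Q$ are within $O(\varepsilon)$ of those of $\int_{S^2} (|\nabla \psi|^2 - 2\psi^2)$. On spherical harmonics of degree at least two, the latter form is bounded below by $\frac{4}{7} \|\psi\|_{W^{1,2}}^2$. Hence
\[Q(\psi) \geq \frac{1}{2} \, \|\psi\|_{W^{1,2}}^2 - C \, \Big( \int_{\Sigma_\varepsilon} \psi \, d\mu \Big)^2 \geq \frac{1}{2} \, \|\psi\|_{W^{1,2}}^2 - C \varepsilon^4 |e|^2.\]
It follows that
\begin{align*}
Q(\varphi) &= Q(\varphi_e) + 2 \int_{\Sigma_\varepsilon} \psi \, L\varphi_e \, d\mu + Q(\psi) \\
&\geq c \, \varepsilon^2 |e|^2 - C \varepsilon^2 |e| \, \|\psi\|_{W^{1,2}} + \frac{1}{2} \, \|\psi\|_{W^{1,2}}^2 - C \varepsilon^4 |e|^2 \geq 0
\end{align*}
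when $\varepsilon$ is small. This proves the claim.

Finally, $\Sigma_\varepsilon$ converges to $\partial B_1(\xi_0)$ as $\varepsilon \to 0$. For small $\varepsilon$, the surface $\varepsilon^{-1} \Sigma_\varepsilon$ is thus an outlying stable sphere in $(\R^3,g)$ with constant mean curvature $2\varepsilon$, at distance $(a+o(1))/\varepsilon$ from the origin. Taking $\varepsilon = 1/n$ proves Theorem \ref{thm1}.

\begin{thebibliography}{99}
\bibitem{Barbosa-doCarmo}
J.L.~Barbosa and M.~do Carmo, \textit{Stability of hypersurfaces with constant mean curvature,} Math. Z. 185, 339--353 (1984)

\bibitem{Brendle-Eichmair}
S.~Brendle and M.~Eichmair, \textit{Large outlying stable constant mean curvature spheres in initial data sets,} Invent. Math. 197, 663--682 (2014)

\bibitem{Chodosh-Eichmair1}
O.~Chodosh and M.~Eichmair, \textit{On far-outlying CMC spheres in asymptotically flat Riemannian $3$-manifolds,} arXiv:1703.09557

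\bibitem{Chodosh-Eichmair2}
O.~Chodosh and M.~Eichmair, \textit{Global uniqueness of large stable CMC spheres in asymptotically flat Riemannian $3$-manifolds,} Duke Math. J. 171, 1--31 (2022)

\bibitem{Cooper}
A.~Cooper, \textit{A compactness theorem for the second fundamental form,} arXiv:1006.5697

\bibitem{daSilveira}
A.~Da Silveira, \textit{Stability of complete noncompact surfaces with constant mean curvature,} Math. Ann. 277, 629--638 (1987)

\bibitem{Eichmair-Koerber}
M.~Eichmair and T.~Koerber, \textit{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres,} J. Differential Geom. 128, 1037--1083 (2024)

\bibitem{Eichmair-Metzger}
M.~Eichmair and J.~Metzger, \textit{On large volume preserving stable CMC surfaces in initial data sets,} J. Differential Geom. 91, 81--102 (2012)

\bibitem{Huisken-Yau}
G.~Huisken and S.-T.~Yau, \textit{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature,} Invent. Math. 124, 281--311 (1996)

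\bibitem{Lopez-Ros}
F.~L\'opez and A.~Ros, \textit{Complete minimal surfaces with index one and stable constant mean curvature surfaces,} Comment. Math. Helv. 64, 34--43 (1989)

\bibitem{Ma}
S.~Ma, \textit{Unstable CMC spheres and outlying CMC spheres in AF $3$-manifolds,} arXiv:1507.02767

\bibitem{Miao-Tam}
P.~Miao and L.-F.~Tam, \textit{On the volume functional of compact manifolds with boundary with constant scalar curvature,} Calc. Var. Partial Differential Equations 36, 141--171 (2009)

\bibitem{Palmer}
B.~Palmer, \textit{Surfaces of constant mean curvature in space forms,} PhD thesis, Stanford University (1986)

\bibitem{Qing-Tian}
J.~Qing and G.~Tian, \textit{On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat $3$-manifolds,} J. Amer. Math. Soc. 20, 1091--1110 (2007)
\end{thebibliography}
\end{document}
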